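\documentclass[aps,prl,twocolumn,10pt,nohyper]{revtex4}
\usepackage{amsmath,amssymb,bm}

\def\nf{N_{F}}
\def\rd{{\rm d}}
\def\vb{\bar{v}}
\def\Nb{\bar{N}}
\def\Tr{{\rm Tr}}
\def\bT{{\bm T}}
\def\bH{{\bm H}}
\def\bS{{\bm S}}
\def\bG{{\bm G}}
\def\cG{{\cal G}}

\allowdisplaybreaks

\begin{document}

\title{N$^{3}$LO QCD threshold corrections for single jet inclusive production at finite jet radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the four leading threshold singularities of the next-to-next-to-next-to-leading order
(N$^{3}$LO) correction to single jet inclusive production. The result is differential in transverse
momentum and rapidity, covers all partonic channels at full colour, and is exact in the anti-$k_{T}$
radius $R$. It follows from a kinematic bound on the jet mass, which allows the threshold logarithms
to be resummed to next-to-next-to-leading logarithmic accuracy. The coefficients differ from those
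of both existing threshold approximations. We compute the one-loop transition to the narrow jet
approximation and discuss the region in which each description applies.
\end{abstract}

\maketitle

Jets with transverse momenta of several TeV probe the shortest distances accessible at the Large
Hadron Collider (LHC). Their inclusive spectrum has been measured by ATLAS and CMS~\cite{data}, and it
constrains both the strong coupling, $\alpha_{s}$, and the Parton Distribution Functions (PDF) at large
momentum fraction. How much can be learned from it depends on our control of higher orders in QCD.

For a jet of transverse momentum $p_{T}$ and rapidity $y$ the spectrum is
\begin{equation}
\frac{\rd\sigma}{\rd p_{T}\rd y}=\sum_{i,j}\int\rd\xi_{1}\rd\xi_{2}\,
f_{i}(\xi_{1},\mu)f_{j}(\xi_{2},\mu)\frac{\rd\hat\sigma_{ij}}{\rd p_{T}\rd y},
\end{equation}
where $\mu$ is the common renormalization and factorization scale. Let $\sqrt{s}$ be the partonic
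centre of mass energy and $\hat y$ the jet rapidity in that frame, with parton 1 moving forward.
At fixed $s$ we trade $p_{T}$ and $y$ for
\begin{equation}
z=1-\frac{2p_{T}\cosh\hat y}{\sqrt{s}},\qquad v=1-\vb=\frac{e^{\hat y}}{2\cosh\hat y}.
\label{eq:zv}
\end{equation}
Leading order (LO) events sit at the partonic threshold, $z=0$, and at high $p_{T}$ the falling PDFs
favour small $z$. A subprocess $1+2\to3+4$, in which parton 3 gives the observed jet, contributes
\begin{align}
\frac{\rd\hat\sigma}{\rd v\,\rd z}=\sigma_{B}\bigg\{\delta(z)&+\sum_{n\ge1}a^{n}\bigg[c_{n\delta}\,\delta(z)
\nonumber\\
&+\sum_{k=0}^{2n-1}c_{nk}\Big(\frac{\ln^{k}z}{z}\Big)_{+}\bigg]\bigg\}
\label{eq:def}
\end{align}
up to terms integrable at $z=0$. Here $a=\alpha_{s}(\mu)/4\pi$ and $\sigma_{B}=\rd\hat\sigma_{\rm LO}/\rd v$.

The next-to-next-to-leading order (NNLO) correction was obtained at leading colour by Currie, Glover
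and Pires~\cite{CGP} and later at full colour~\cite{fullcolour}. The most advanced predictions combine
it with a resummation of logarithms of $R$~\cite{smallR} at next-to-next-to-leading logarithmic (NNLL)
accuracy~\cite{NNLLR}. All of their terms beyond NNLO are taken at leading power in $R$.

Threshold logarithms for this observable have been treated at next-to-leading logarithmic (NLL)
accuracy in two inequivalent ways, both originating in~\cite{KOS}. In the first the jet is assumed to be
massless, and $R$ does not appear~\cite{KO,KM}. In the second the jet may keep its mass at $z=0$, and
one uses the narrow jet approximation (NJA), $R\ll1$~\cite{dFV,dFHMRV,LMR}. The NJA describes the
next-to-leading order (NLO) spectrum well, but it contains non-global logarithms~\cite{NGL}, which make
it hard to reach the NNLL accuracy available for single hadrons~\cite{hadron}. The two approaches
disagree even on the leading logarithm, and it was remarked in~\cite{CGP} that the NNLO correction at
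high $p_{T}$ seemed to follow neither.

In this letter we determine the threshold limit at fixed $R$, with no assumption about the jet mass.
We obtain an NNLL resummation, Eq.~(\ref{eq:res}), and from it all four NNLO coefficients $c_{2k}$ and
the four leading N$^{3}$LO coefficients $c_{35},\dots,c_{32}$, Eqs.~(\ref{eq:nnlo})
and~(\ref{eq:n3lo}). They hold in every channel and are exact in $R$, the number of colours and the
number of light flavours, $\nf$. A fifth coefficient, $c_{31}$, is reduced to NNLO information.
To our knowledge these results are new. Our main input is the factorization formula derived for the jet
mass spectrum by Liu, Li, Wang and Wang~\cite{LLWW}, following~\cite{CKSZ}. For that observable
non-global logarithms limit the accuracy. We show that the same formula governs the inclusive
spectrum, where this limitation is absent.

We consider anti-$k_{T}$ jets~\cite{antiKT} with $0<R<\pi/2$ and with four-momentum recombination,
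as used at the LHC. Let $m$ be the jet mass, $m_{T}^{2}=p_{T}^{2}+m^{2}$, and $s_{4}$ the squared
invariant mass of all partons outside the jet. Momentum conservation gives
$s_{4}=s-2\sqrt{s}\,m_{T}\cosh\hat y+m^{2}$. Combining this with Eq.~(\ref{eq:zv}) we find, for any
number of partons,
\begin{equation}
zs=s_{4}+m^{2}\bigg[\frac{2\sqrt{s}\cosh\hat y}{m_{T}+p_{T}}-1\bigg]\ \ge\ s_{4}+m^{2}.
\label{eq:bound}
\end{equation}
The inequality holds because the jet has energy at least $m_{T}$ and the recoil has energy at least
$p_{T}$, so that $\sqrt{s}\ge m_{T}+p_{T}$. The limit $z\to0$ therefore forces both masses to vanish,
although $m$ is never measured. In this limit $m_{T}\to p_{T}$ and $\sqrt{s}\to2p_{T}\cosh\hat y$, with
relative corrections of order $z$, and
\begin{align}
zs&=s_{4}+\kappa\,m^{2}+{\cal O}(z^{2}s),\nonumber\\
\kappa&=\cosh2\hat y=\frac{v^{2}+\vb^{2}}{2v\vb}.
\label{eq:kappa}
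\end{align}
The Born invariants $s_{ij}=2p_{i}\cdot p_{j}$ are $s_{12}=s_{34}=s$, $s_{14}=s_{23}=vs$ and
$s_{13}=s_{24}=\vb s$, and $p_{T}^{2}=v\vb s$.

For small $m^{2}$ and $s_{4}$ at fixed $R$, the cross section factorizes at leading power as
(Eq.~(3.22) of~\cite{LLWW})
\begin{align}
\frac{\rd\hat\sigma}{\rd v\,\rd m^{2}\rd s_{4}}=&\int\rd\omega_{3}\rd\omega_{4}\,
\Tr\big[\bH\,\bS(\omega_{3},\omega_{4})\big]\nonumber\\
&\times J_{3}(m^{2}-\omega_{3})\,J_{4}(s_{4}-\omega_{4}).
\label{eq:input}
\end{align}
The hard function $\bH=\bH^{(0)}+a\bH^{(1)}+\dots$ is the colour matrix
$|{\cal M}\rangle\langle{\cal M}|$ of the $\overline{\rm MS}$-subtracted $2\to2$ amplitudes, normalized
to $\Tr\,\bH^{(0)}=\sigma_{B}$. It is known in all channels at one loop~\cite{hard1} and at two
loops~\cite{hard2}. The $J_{i}$ are the inclusive jet functions~\cite{jetfn}. The soft function
$\bS$ describes radiation from four Wilson lines. Its argument $\omega_{3}$ is the sum of
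$2p_{3}\cdot k$ over soft partons within a distance $R$ of $p_{3}$ in rapidity and azimuth, and
$\omega_{4}$ is the sum of $2p_{4}\cdot k$ over the others. We take Eq.~(\ref{eq:input}) as given.

By Eq.~(\ref{eq:bound}), every configuration with small $z$ lies in the domain of
Eq.~(\ref{eq:input}). Using Eq.~(\ref{eq:kappa}), the Laplace transform of Eq.~(\ref{eq:def}) at large
$N$ is thus
\begin{equation}
\tilde\sigma(N)=\int\rd z\,e^{-Nz}\frac{\rd\hat\sigma}{\rd v\,\rd z}
=\Tr\big[\bH\,\tilde\bS(\ell)\big]\,\tilde J_{3}(\ell_{3})\,\tilde J_{4}(\ell_{4}).
\label{eq:fact}
\end{equation}
Here $\bS$ is transformed with the weight $e^{-N(\kappa\omega_{3}+\omega_{4})/s}$, and with
$\Nb=Ne^{\gamma_{E}}$,
\begin{equation}
\ell=\ln\frac{\Nb^{2}\mu^{2}}{s},\quad \ell_{3}=\ln\frac{\kappa\Nb\mu^{2}}{s},\quad
\ell_{4}=\ln\frac{\Nb\mu^{2}}{s}.
\label{eq:logs}
\end{equation}
The Wilson lines and the jet boundary contain no scale, so rescaling all soft momenta shows that
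$\tilde\bS$ depends on $N$ only through $N\mu$. Its entire $N$ dependence is therefore fixed by its
Renormalization Group Equation (RGE). In particular there are no non-global logarithms of $N$:
radiation on the two sides of the jet boundary is constrained at scales whose ratio is independent
of $N$.

We now compute $\tilde\bS$ at one loop, where the dependence on $R$ first enters. Closely related
integrals appear in studies of the jet mass~\cite{LLWW,softR}. The method below includes the weight
$\kappa$ and gives all powers of $R$ at once. In $d=4-2\epsilon$ dimensions we have
$\tilde\bS={\bm1}-a\sum_{i<j}\bT_{i}\cdot\bT_{j}\,I_{ij}$, with colour charges $\bT_{i}^{2}=C_{i}$ and
\begin{align}
I_{ij}&=\frac{4e^{\epsilon\gamma_{E}}\mu^{2\epsilon}}{\Gamma(1-\epsilon)}
\int\frac{\rd k_{T}\,\rd\eta}{k_{T}^{1+2\epsilon}}
\Big\langle W_{ij}\big[e_{4}+\theta_{\rm in}(e_{3}-e_{4})\big]\Big\rangle_{\phi},\nonumber\\
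W_{ij}&=\frac{k_{T}^{2}\;p_{i}\cdot p_{j}}{p_{i}\cdot k\;p_{j}\cdot k}.
\end{align}
The weights are $e_{3}=e^{-2N\kappa\,p_{3}\cdot k/s}$ and $e_{4}=e^{-2Np_{4}\cdot k/s}$, the step
function $\theta_{\rm in}$ selects the jet, and $\langle\cdots\rangle_{\phi}$ is the $d$-dimensional
azimuthal average.

The first term in the bracket is scaleless if $j=4$. Otherwise we evaluate it in the rest frame of the
dipole, where $W_{ij}=2$ and $2p_{4}\cdot k=k_{T}(s_{i4}s_{j4}/s_{ij})^{1/2}(2\cosh\eta-2\cos\phi)$.
The $k_{T}$ integral gives $\Gamma(-2\epsilon)$. Regarding $(e^{\eta},\phi)$ as polar coordinates turns
the remainder into a one-loop bubble in $2-2\epsilon$ dimensions with indices $1$ and $-2\epsilon$,
\begin{align}
&\int\rd\eta\,\big\langle(2\cosh\eta-2\cos\phi)^{2\epsilon}\big\rangle_{\phi}\nonumber\\
&\qquad=\frac{\Gamma(1-\epsilon)\Gamma^{2}(-\epsilon)\Gamma(1+\epsilon)}{2\Gamma(-2\epsilon)}.
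\end{align}
This term therefore contributes, as in prompt photon production~\cite{BS},
\begin{equation}
4e^{-\epsilon\gamma_{E}}\Gamma^{2}(-\epsilon)\Gamma(1+\epsilon)\,e^{\epsilon\ell_{ij}}
\ \to\ 2\ell_{ij}^{2}+\pi^{2},
\label{eq:global}
\end{equation}
where $\ell_{ij}=\ell+\ln[s_{i4}s_{j4}/(s\,s_{ij})]$ and the arrow denotes $\overline{\rm MS}$
subtraction.

For the second term we define $k_{T}$ with respect to the beam, measure $\eta$ and $\phi$ from the jet
axis, and set $\chi=\eta+i\phi$ and $r=|\chi|$. Then
$p_{3}\cdot k=2p_{T}k_{T}|\sinh\frac{\chi}{2}|^{2}$ and
$p_{4}\cdot k=2p_{T}k_{T}|\cosh(\hat y+\frac{\chi}{2})|^{2}$, and all six dipoles take the form
\begin{align}
W_{ij}&=\tfrac12|Y_{i}-Y_{j}|^{2},\nonumber\\
(Y_{1},\dots,Y_{4})&=\big(-1,\ 1,\ \coth\tfrac{\chi}{2},\ \tanh(\hat y+\tfrac{\chi}{2})\big).
\end{align}
The dipoles containing parton 3 are singular at $r=0$. We subtract their small angle limit, in which
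$W_{ij}=2/r^{2}$, $2p_{3}\cdot k=p_{T}k_{T}r^{2}$ and $2p_{4}\cdot k=sk_{T}/p_{T}$. Integrating that
limit over $k_{T}$ and then over $r<R$, with measure $r^{1-2\epsilon}\rd r$, gives
\begin{align}
&-\frac{2e^{-\epsilon\gamma_{E}}\Gamma(1-2\epsilon)}{\epsilon^{2}\,\Gamma(1-\epsilon)}
\big(e^{\epsilon\ell_{\rm in}}+e^{\epsilon\ell_{\rm out}}\big)
\to-\ell_{\rm in}^{2}-\ell_{\rm out}^{2}-\pi^{2},\nonumber\\
&\ell_{\rm in}=\ell+\ln(\kappa^{2}v\vb R^{2}),\quad \ell_{\rm out}=\ell-\ln(v\vb R^{2}).
\label{eq:hemi}
\end{align}
What is left is finite in four dimensions, where the $k_{T}$ integral is
\begin{align}
\int\frac{\rd k_{T}}{k_{T}}(e_{3}-e_{4})&=\ln\frac{p_{4}\cdot k}{\kappa\,p_{3}\cdot k}
=\lambda+\ln\frac{R^{2}}{r^{2}}+2\,{\rm Re}\,\psi,\nonumber\\
\psi(\chi)&=\ln\frac{\chi\cosh(\hat y+\frac{\chi}{2})}{2\sinh\frac{\chi}{2}\,\cosh\hat y},
\end{align}
and $\lambda=-\ln(\kappa v\vb R^{2})$. For each dipole define
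\begin{equation}
g=\frac{\chi}{2}(Y_{i}-Y_{j})=\sum_{n\ge0}g_{n}\chi^{n},\qquad g\,\psi=\sum_{n\ge1}\tilde g_{n}\chi^{n}.
\end{equation}
Both functions are analytic for $|\chi|<\pi$ and have real coefficients. Since
$W_{ij}=2|g|^{2}/r^{2}$, the integrand averaged over a circle of radius $r$ is
$2\sum_{n}r^{2n-2}[g_{n}^{2}(\lambda+\ln(R^{2}/r^{2}))+2g_{n}\tilde g_{n}]$. The $n=0$ term is the one
we subtracted. Applying $4\int_{0}^{R}r\,\rd r$ to the others gives the convergent series
\begin{equation}
F_{ij}=4\sum_{n\ge1}\frac{R^{2n}}{n}\Big[g_{n}^{2}\Big(\lambda+\frac1n\Big)+2g_{n}\tilde g_{n}\Big].
\label{eq:F}
\end{equation}
For example, the first terms are $F_{12}=4R^{2}(\lambda+1)$, $F_{13}=R^{2}[\lambda+1+2(v-\vb)]$,
$F_{14}=4v^{2}R^{2}(\lambda+1)$ and $F_{34}=(v-\vb)^{2}R^{2}(\lambda-1)$. Adding
Eqs.~(\ref{eq:global}), (\ref{eq:hemi}) and~(\ref{eq:F}) and using colour conservation, the
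coefficient of $a$ in $\tilde\bS$ is
\begin{align}
\tilde\bS^{(1)}(\ell)=&-\sum_{i<j\le3}\bT_{i}\cdot\bT_{j}\,(2\ell_{ij}^{2}+\pi^{2})
-\sum_{i<j}\bT_{i}\cdot\bT_{j}\,F_{ij}\nonumber\\
&-C_{3}\,(\ell_{\rm in}^{2}+\ell_{\rm out}^{2}+\pi^{2}).
\label{eq:S1}
\end{align}

The evolution of $\tilde\bS$ follows from that of the other factors. These obey
$\rd\bH/\rd\ln\mu={\bm\Gamma}\bH+\bH{\bm\Gamma}^{\dagger}$ and~\cite{dipole,jetfn,BS}
\begin{align}
{\bm\Gamma}&=\gamma_{c}\sum_{i<j}\bT_{i}\cdot\bT_{j}\Big(\ln\frac{\mu^{2}}{s_{ij}}+i\pi\vartheta_{ij}\Big)
+\sum_{i}\gamma_{i},\nonumber\\
\frac{\rd\ln\tilde J_{i}}{\rd\ln\mu^{2}}&=C_{i}\gamma_{c}\,\ell_{i}-\gamma^{J}_{i},\nonumber\\
\frac{\rd\ln\tilde f_{i}}{\rd\ln\mu^{2}}&=-C_{i}\gamma_{c}\ln\Nb_{i}+\gamma^{f}_{i},
\label{eq:rges}
\end{align}
where $\vartheta_{ij}=1$ for the pairs $(12)$ and $(34)$ and is zero otherwise. The PDF moments
$\tilde f_{i}$ are taken at $\Nb_{1}=v\Nb$ and $\Nb_{2}=\vb\Nb$, because radiating a small fraction $x$
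of $p_{i}$ adds $xs_{i4}$ to $s_{4}$. The expression for ${\bm\Gamma}$ is complete through two loops,
and its three-loop correction contains no logarithm of $\mu$~\cite{ADG}. Through two loops the
collinear anomalous dimensions of quarks and gluons satisfy~\cite{BNX,BS}
\begin{equation}
2(\gamma^{f}_{i}+\gamma_{i})=2(\gamma^{J}_{i}-\gamma_{i})=a^{2}C_{i}\gamma_{W}.
\end{equation}
We write $\gamma_{c}=4a+\Gamma_{1}a^{2}+\Gamma_{2}a^{3}$, $-\gamma^{J}_{i}=B_{i}a+B_{i}'a^{2}$,
$\tilde J_{i}(0)=1+d_{i}a$ and $\rd a/\rd\ln\mu^{2}=-\beta_{0}a^{2}-\beta_{1}a^{3}$, up to higher
orders. The three-loop cusp coefficient $C_{F}\Gamma_{2}$ is given in~\cite{MVV}, and the others are
\begin{align}
\beta_{0}&=\tfrac{11}{3}C_{A}-\tfrac23\nf,\qquad B_{q}=3C_{F},\qquad B_{g}=\beta_{0},\nonumber\\
\beta_{1}&=\tfrac{34}{3}C_{A}^{2}-\tfrac{10}{3}C_{A}\nf-2C_{F}\nf,\nonumber\\
\Gamma_{1}&=(\tfrac{268}{9}-8\zeta_{2})C_{A}-\tfrac{40}{9}\nf,\nonumber\\
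\gamma_{W}&=(28\zeta_{3}+\tfrac{22}{3}\zeta_{2}-\tfrac{808}{27})C_{A}
+(\tfrac{112}{27}-\tfrac43\zeta_{2})\nf,\nonumber\\
B_{q}'&=(\tfrac32-12\zeta_{2}+24\zeta_{3})C_{F}^{2}-(\tfrac{121}{27}+\tfrac43\zeta_{2})C_{F}\nf\nonumber\\
&\quad+(\tfrac{1769}{54}+\tfrac{22}{3}\zeta_{2}-40\zeta_{3})C_{F}C_{A},\nonumber\\
B_{g}'&=(\tfrac{1096}{27}-\tfrac{22}{3}\zeta_{2}-16\zeta_{3})C_{A}^{2}-2C_{F}\nf\nonumber\\
&\quad-(\tfrac{184}{27}-\tfrac43\zeta_{2})C_{A}\nf,\nonumber\\
d_{q}&=(7-4\zeta_{2})C_{F},\quad d_{g}=(\tfrac{67}{9}-4\zeta_{2})C_{A}-\tfrac{10}{9}\nf.
\end{align}

Requiring $\tilde f_{1}\tilde f_{2}\,\tilde\sigma$ to be independent of $\mu$ now gives
\begin{equation}
\frac{\rd\tilde\bS}{\rd\ln\mu}=\big[\Delta\,(\gamma_{c}\,\ell-a^{2}\gamma_{W})+\gamma_{c}\,\cG\big]\tilde\bS,
\label{eq:softrge}
\end{equation}
with $\Delta=C_{1}+C_{2}-C_{3}-C_{4}$. The linear map $\cG$ acts on colour matrices as
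$\cG{\bm X}=\bG^{\dagger}{\bm X}+{\bm X}\bG$, where
\begin{align}
\bG={}&(C_{1}+\bT_{1}\cdot\bT_{4}+\bT_{2}\cdot\bT_{3})\ln v\nonumber\\
&+(C_{2}+\bT_{1}\cdot\bT_{3}+\bT_{2}\cdot\bT_{4})\ln\vb\nonumber\\
&-C_{3}\ln\kappa-i\pi\,(\bT_{1}\cdot\bT_{2}+\bT_{3}\cdot\bT_{4}).
\end{align}
As a check, differentiating the explicit result in Eq.~(\ref{eq:S1}) gives
$\rd\tilde\bS^{(1)}/\rd\ell=2\Delta\ell+2(\bG+\bG^{\dagger})$, which agrees with
Eq.~(\ref{eq:softrge}).

Since $\cG$ does not depend on $\mu$, the solution needs no path ordering. We evolve each function from
the scale at which its logarithm in Eq.~(\ref{eq:logs}) vanishes, namely $\mu_{s}^{2}=s/\Nb^{2}$,
$\mu_{3}^{2}=s/(\kappa\Nb)$ and $\mu_{4}^{2}=s/\Nb$. The result is
\begin{align}
\tilde\sigma(N)={}&e^{U}\,\Tr\Big[\bH\,e^{\tau\cG}\big({\bm1}+a(\mu_{s})\tilde\bS^{(1)}(0)\big)\Big]\nonumber\\
&\times\prod_{i=3,4}e^{V_{i}}\big[1+a(\mu_{i})\,d_{i}\big],
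\label{eq:res}
\end{align}
where, with the coupling in each integrand evaluated at $q$,
\begin{align}
\tau&=\int_{\mu_{s}}^{\mu}\frac{\rd q}{q}\,\gamma_{c},\nonumber\\
U&=\Delta\int_{\mu_{s}}^{\mu}\frac{\rd q}{q}\Big(\gamma_{c}\ln\frac{q^{2}}{\mu_{s}^{2}}-a^{2}\gamma_{W}\Big),\nonumber\\
V_{i}&=2\int_{\mu_{i}}^{\mu}\frac{\rd q}{q}\Big(C_{i}\gamma_{c}\ln\frac{q^{2}}{\mu_{i}^{2}}-\gamma_{i}^{J}\Big).
\label{eq:ints}
\end{align}
To state its accuracy we set $L=\ln\Nb$ and write
\begin{equation}
\ln\frac{\tilde\sigma}{\sigma_{B}}=\sum_{n\ge1}a^{n}E_{n},\qquad E_{n}=\sum_{k=0}^{n+1}E_{nk}L^{k}.
\end{equation}
We have omitted two-loop boundary values, three-loop non-cusp terms and four-loop cusp terms. These
first contribute at orders $a^{2}$, $a^{3}L$ and $a^{4}L^{2}$ respectively, and each further power of
$a$ brings at most one power of $L$. With the three-loop running coupling, Eq.~(\ref{eq:res}) therefore
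gives every $E_{nk}$ with $k\ge n-1$, which is NNLL accuracy.

For the fixed order expansion we collect the colour algebra in three generating functions. With
$Z(\tau)=\Tr[\bH^{(0)}e^{\tau\cG}{\bm1}]$, they are
\begin{align}
\ln[Z(\tau)/\sigma_{B}]&=\sum_{n}K_{n}\,\tau^{n}/n!\,,\nonumber\\
\Tr[\bH^{(1)}e^{\tau\cG}{\bm1}]/Z(\tau)&=\sum_{n}h_{n}\,\tau^{n}/n!\,,\nonumber\\
\Tr[\bH^{(0)}e^{\tau\cG}\tilde\bS^{(1)}(0)]/Z(\tau)&=\sum_{n}b_{n}\,\tau^{n}/n!\,.
\end{align}
Each coefficient is a finite combination of traces of known matrices, and only the $b_{n}$ depend on
$R$. Inserting $a(q)=a+a^{2}\beta_{0}t+a^{3}(\beta_{0}^{2}t^{2}+\beta_{1}t)$, with
$t=\ln(\mu^{2}/q^{2})$, into Eqs.~(\ref{eq:res}) and~(\ref{eq:ints}) gives
\begin{widetext}
\begin{align}
E_{1}={}&\Delta\ell^{2}+2K_{1}\ell+h_{0}+b_{0}+\sum_{i=3,4}\big[2C_{i}\ell_{i}^{2}+B_{i}\ell_{i}+d_{i}\big],
\nonumber\\
E_{2}={}&\tfrac13\beta_{0}\Delta\,\ell^{3}+\big[\tfrac14\Gamma_{1}\Delta+\beta_{0}K_{1}+2K_{2}\big]\ell^{2}
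+\big[\tfrac12\Gamma_{1}K_{1}-\tfrac12\gamma_{W}\Delta+2h_{1}+2b_{1}+\beta_{0}b_{0}\big]\ell\nonumber\\
&+\sum_{i=3,4}\big[\tfrac23\beta_{0}C_{i}\ell_{i}^{3}+\tfrac12(C_{i}\Gamma_{1}+\beta_{0}B_{i})\ell_{i}^{2}
+(B_{i}'+\beta_{0}d_{i})\ell_{i}\big]+{\cal O}(L^{0}),\nonumber\\
E_{3}={}&\tfrac16\beta_{0}^{2}\Delta\,\ell^{4}
+\big[\tfrac16(\beta_{0}\Gamma_{1}+2\beta_{1})\Delta+\tfrac23\beta_{0}^{2}K_{1}+2\beta_{0}K_{2}
+\tfrac43K_{3}\big]\ell^{3}\nonumber\\
&+\big[(\tfrac14\Gamma_{2}-\tfrac12\beta_{0}\gamma_{W})\Delta+(\tfrac12\beta_{0}\Gamma_{1}+\beta_{1})K_{1}
+\Gamma_{1}K_{2}+2h_{2}+2b_{2}+\beta_{0}(h_{1}+3b_{1})+\beta_{0}^{2}b_{0}\big]\ell^{2}\nonumber\\
&+\sum_{i=3,4}\big[\tfrac13\beta_{0}^{2}C_{i}\ell_{i}^{4}
+\tfrac13(\beta_{0}^{2}B_{i}+2\beta_{1}C_{i}+\beta_{0}C_{i}\Gamma_{1})\ell_{i}^{3}
+(\tfrac12C_{i}\Gamma_{2}+\tfrac12\beta_{1}B_{i}+\beta_{0}B_{i}'+\beta_{0}^{2}d_{i})\ell_{i}^{2}\big]
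+{\cal O}(L).
\label{eq:E}
\end{align}
The $E_{nk}$ are read off by substituting Eq.~(\ref{eq:logs}). To return to $z$ we use
$\int_{0}^{\infty}\rd z\,e^{-Nz}\nu z^{\nu-1}=\Gamma(1+\nu)N^{-\nu}$, which gives the correspondence
\begin{equation}
e^{-\nu L}\ \longleftrightarrow\
\Big(1-\frac{\zeta_{2}}{2}\nu^{2}+\frac{\zeta_{3}}{3}\nu^{3}+\frac{\zeta_{2}^{2}}{40}\nu^{4}+\dots\Big)
\bigg[\delta(z)+\sum_{k\ge0}\frac{\nu^{k+1}}{k!}\Big(\frac{\ln^{k}z}{z}\Big)_{+}\bigg].
\end{equation}
This step is standard (see, for example,~\cite{master}). We abbreviate $A_{k}=E_{1k}$, so that the NLO
coefficients are $c_{11}=2A_{2}$ and $c_{10}=-A_{1}$. At NNLO the transform is $\frac12E_{1}^{2}+E_{2}$,
and
\begin{align}
c_{23}&=2A_{2}^{2},\qquad c_{22}=-3(A_{2}A_{1}+E_{23}),\qquad
c_{21}=2A_{2}A_{0}+A_{1}^{2}+2E_{22}-3\zeta_{2}c_{23},\nonumber\\
c_{20}&=-A_{1}A_{0}-E_{21}-\zeta_{2}c_{22}+2\zeta_{3}c_{23},\qquad
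c_{2\delta}=E_{20}+\tfrac12A_{0}^{2}-\tfrac12\zeta_{2}c_{21}+\tfrac23\zeta_{3}c_{22}
-\tfrac{27}{20}\zeta_{2}^{2}c_{23}.
\label{eq:nnlo}
\end{align}
At N$^{3}$LO it is $\frac16E_{1}^{3}+E_{1}E_{2}+E_{3}$, and we arrive at our main result,
\begin{align}
c_{35}&=A_{2}^{3},\nonumber\\
c_{34}&=-\tfrac52A_{2}^{2}A_{1}-5A_{2}E_{23},\nonumber\\
c_{33}&=2A_{2}^{2}A_{0}+2A_{2}A_{1}^{2}+4(A_{2}E_{22}+A_{1}E_{23}+E_{34})-10\zeta_{2}c_{35},\nonumber\\
c_{32}&=-3A_{2}A_{1}A_{0}-\tfrac12A_{1}^{3}-3(A_{2}E_{21}+A_{1}E_{22}+A_{0}E_{23}+E_{33})
-6\zeta_{2}c_{34}+20\zeta_{3}c_{35},\nonumber\\
c_{31}&=A_{2}A_{0}^{2}+A_{1}^{2}A_{0}+2(A_{2}E_{20}+A_{1}E_{21}+A_{0}E_{22}+E_{32})
-3\zeta_{2}c_{33}+8\zeta_{3}c_{34}-27\zeta_{2}^{2}c_{35}.
\label{eq:n3lo}
\end{align}
\end{widetext}

Every quantity on the right hand sides is fixed by Eq.~(\ref{eq:E}) except $E_{20}$, which we have not
evaluated. It enters only $c_{2\delta}$ and $c_{31}$, so $c_{31}$ follows as soon as the $\delta(z)$ term
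of the NNLO cross section is known. The radius first appears in $c_{21}$ and $c_{33}$, through $b_{0}$.
The choices $\mu=p_{T}$ and $\mu=p_{T1}$, the transverse momentum of the leading jet used in~\cite{CGP},
coincide at threshold and give the same coefficients.

The expansion can be tested against a known three-loop result. If we drop jet 3 and the soft function,
take parton 4 to be a quark, and set $\mu^{2}=s$ and $h_{0}=(2\zeta_{2}-16)C_{F}$, then
Eq.~(\ref{eq:fact}) becomes the threshold formula for deep inelastic scattering. In that case
$c_{35},\dots,c_{32}$ reproduce the coefficient function of~\cite{VVM}. For instance, the $C_{F}^{3}$
part of $c_{32}$ is $\frac{279}{2}+288\zeta_{2}+16\zeta_{3}$.

The two leading coefficients already show how our result differs from earlier ones. They involve only
\begin{align}
A_{2}&=4(C_{1}+C_{2})-2(C_{3}+C_{4}),\nonumber\\
A_{1}&=4K_{1}+4C_{3}\ln\kappa+B_{3}+B_{4}+4(C_{1}+C_{2})\ln\frac{\mu^{2}}{s},\nonumber\\
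E_{23}&=\beta_{0}\big[\tfrac83(C_{1}+C_{2})-2(C_{3}+C_{4})\big].
\end{align}
For $gg\to gg$ the Born average of $C_{1}+\bT_{1}\cdot\bT_{4}+\bT_{2}\cdot\bT_{3}$ is
$C_{A}v^{2}/(1+v^{2}+\vb^{2})$. With $C_{A}=3$ and $\mu=p_{T}$ we obtain $c_{35}=1728$ and
\begin{align}
c_{34}={}&-8640\bigg[\frac{v^{2}\ln v+\vb^{2}\ln\vb}{1+v^{2}+\vb^{2}}+\ln(v\vb)\bigg]\nonumber\\
&+4320\ln\kappa-960\beta_{0}.
\end{align}
In the NJA the term $-2C_{3}$ is absent from $A_{2}$~\cite{dFV}, which makes $c_{35}$ larger by a factor
$27/8$ in this channel. The massless jet approach has the correct $A_{2}$ but corresponds to
$\kappa=1$. With that value our $c_{11}$ and $c_{10}$ agree with the $gg\to q\bar q$ expressions written
out in~\cite{KM}. At fixed $p_{T}$ and $y$, however, the jet mass carries the weight $\kappa$. Including
the dependence inside $K_{1}$, this adds $-4C_{3}\ln\cosh2\hat y$ to $A_{1}$, an NLL effect which grows
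with rapidity.

The disagreement with the NJA arises because the limits $R\to0$ and $z\to0$ do not commute. At NLO the
transition between them can be computed exactly. A narrow jet made of two partons, with momentum
fractions $x$ and $\bar x=1-x$ and separation $r<R$, has $m^{2}=x\bar x\,p_{T}^{2}r^{2}$. The NJA places
such an event at $z=0$, whereas Eq.~(\ref{eq:kappa}) places it at
\begin{equation}
z=4x\bar x\,\frac{r^{2}}{R^{2}}\,z_{R},\qquad z_{R}=\frac{(v^{2}+\vb^{2})R^{2}}{8}.
\end{equation}
The splitting probability is $2aP(x)\,\rd x\,\rd r^{2}/r^{2}$. After symmetrizing in
$x\leftrightarrow\bar x$ we have $P=C_{3}/(x\bar x)+n_{0}+n_{1}x\bar x$, where
$(n_{0},n_{1})=(-\frac32C_{F},0)$ for quarks and $(\frac12\nf-2C_{A},\,C_{A}-\nf)$ for gluons.
Jets made of one parton are unaffected. Hence, for $R\to0$ at fixed $\rho=4Nz_{R}$, the NJA result for
$\tilde\sigma/\sigma_{B}$ must be supplemented by $a\Phi(\rho)$, with
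\begin{align}
\Phi(\rho)&=2\int_{0}^{1}\rd x\,P(x)\int_{0}^{1}\frac{\rd t}{t}\big(e^{-\rho x\bar xt}-1\big)\nonumber\\
&=2\sum_{n\ge1}\frac{(-\rho)^{n}}{n\,n!}M(n).
\label{eq:Phi}
\end{align}
Here $M(n)=C_{3}\,{\rm B}(n,n)+n_{0}{\rm B}(n+1,n+1)+n_{1}{\rm B}(n+2,n+2)$, and ${\rm B}$ is Euler's
beta function. The $n$th term is of order $(NR^{2})^{n}$, so power corrections in $R$ are enhanced near
threshold.

At large $\rho$ we write $\Phi=2\int\frac{\rd\nu}{2\pi i\nu}\Gamma(-\nu)\rho^{\nu}M(\nu)$, with
$0<{\rm Re}\,\nu<1$, and move the contour to the left. The pole at $\nu=0$ gives
\begin{equation}
\Phi=-2C_{3}X^{2}+B_{3}X+2\zeta_{2}C_{3}+4n_{0}+\tfrac59n_{1}+{\cal O}(1/\rho),
\label{eq:Phiinf}
\end{equation}
where $X=\ln\rho+\gamma_{E}$. In the NJA the jet is described by the one-loop jet and soft-collinear
functions~\cite{EVWHL,LMR}. With $L_{R}=\ln[\mu^{2}/(p_{T}R)^{2}]$ their sum is
\begin{equation}
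C_{3}L_{R}^{2}+B_{3}L_{R}+\bar d_{3}-C_{3}(\ell_{\rm out}^{2}+3\zeta_{2}),
\label{eq:nja}
\end{equation}
where $\bar d_{q}=(13-9\zeta_{2})C_{F}$ and $\bar d_{g}=(\frac{134}{9}-9\zeta_{2})C_{A}-\frac{23}{9}\nf$.
Using $\ell_{3}=X+L_{R}$ and $\ell_{\rm in}=2X+L_{R}$, Eqs.~(\ref{eq:Phiinf}) and~(\ref{eq:nja}) add up to
\begin{equation}
2C_{3}\ell_{3}^{2}+B_{3}\ell_{3}+d_{3}-C_{3}(\ell_{\rm in}^{2}+\ell_{\rm out}^{2}+\pi^{2}).
\end{equation}
This is the one-loop term of $\tilde J_{3}$ plus the last line of Eq.~(\ref{eq:S1}). The agreement
includes all constants for both quark and gluon jets, and is an independent check of
Eq.~(\ref{eq:fact}).

The same calculation shows where each description applies. The NJA requires $\rho\ll1$, while the
distributions derived here dominate for $\rho\gg1$, that is for $z\ll z_{R}$. At $\hat y=0$ we have
$\rho=NR^{2}/4$, and $z_{R}$ is $0.01$ for $R=0.4$ and $0.06$ for $R=1$. Our coefficients are therefore
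most relevant for wide jets close to the kinematic limit. For $R=0.4$ and moments $N$ of order ten the
NJA is the better starting point, and Eq.~(\ref{eq:n3lo}) should not be used there as an estimate of
the full N$^{3}$LO correction. The transition is already visible at $\rho=1$. There, for
$\alpha_{s}=0.1$ and $\nf=5$, the first three terms of Eq.~(\ref{eq:Phi}) give $a\Phi=-1.5\%$ for quark
jets and $-3.6\%$ for gluon jets, although at moderate $N$ other corrections of order $R^{2}$ may be
comparable.

We have shown that the mass of an inclusive jet is forced to vanish at partonic threshold, and have
used this to resum the threshold logarithms of the single jet inclusive cross section to NNLL accuracy
at fixed $R$. This gives the four leading singular terms at N$^{3}$LO in all channels, at full colour
and with exact dependence on the radius. It also gives analytic constraints on the numerical NNLO
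calculations. These results fall short of a complete N$^{3}$LO prediction. We have not computed
$E_{20}$, $c_{30}$, $c_{3\delta}$ or the terms integrable at threshold, and we have made no
comparison with data. Extending the transition in Eq.~(\ref{eq:Phi}) beyond one loop would allow our
result to be combined with small-$R$ resummation across the LHC kinematic range.

\begin{thebibliography}{99}

\bibitem{data}
G.~Aad {\it et al.} [ATLAS Collaboration], JHEP {\bf 1502}, 153 (2015);
V.~Khachatryan {\it et al.} [CMS Collaboration], Eur.\ Phys.\ J.\ C {\bf 76}, 451 (2016).

\bibitem{CGP}
J.~Currie, E.~W.~N.~Glover and J.~Pires, Phys.\ Rev.\ Lett.\ {\bf 118}, 072002 (2017), arXiv:1611.01460.

\bibitem{fullcolour}
M.~Czakon, A.~van Hameren, A.~Mitov and R.~Poncelet, JHEP {\bf 1910}, 262 (2019);
X.~Chen, T.~Gehrmann, E.~W.~N.~Glover, A.~Huss and J.~Mo, arXiv:2204.10173.

\bibitem{smallR}
M.~Dasgupta, F.~A.~Dreyer, G.~P.~Salam and G.~Soyez, JHEP {\bf 1606}, 057 (2016);
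Z.-B.~Kang, F.~Ringer and I.~Vitev, JHEP {\bf 1610}, 125 (2016);
K.~Lee, I.~Moult and X.~Zhang, arXiv:2409.19045.

\bibitem{NNLLR}
T.~Generet, K.~Lee, I.~Moult, R.~Poncelet and X.~Zhang, arXiv:2503.21866;
T.~Generet, J.~Huston, K.~Lee, I.~Moult, R.~Poncelet and X.~Zhang, arXiv:2604.25490.

\bibitem{KOS}
N.~Kidonakis, G.~Oderda and G.~Sterman, Nucl.\ Phys.\ B {\bf 525}, 299 (1998);
Nucl.\ Phys.\ B {\bf 531}, 365 (1998).

\bibitem{KO}
N.~Kidonakis and J.~F.~Owens, Phys.\ Rev.\ D {\bf 63}, 054019 (2001).

\bibitem{KM}
M.~C.~Kumar and S.~Moch, Phys.\ Lett.\ B {\bf 730}, 122 (2014).

\bibitem{dFV}
D.~de Florian and W.~Vogelsang, Phys.\ Rev.\ D {\bf 76}, 074031 (2007).

\bibitem{dFHMRV}
D.~de Florian, P.~Hinderer, A.~Mukherjee, F.~Ringer and W.~Vogelsang,
Phys.\ Rev.\ Lett.\ {\bf 112}, 082001 (2014).

\bibitem{LMR}
X.~Liu, S.~Moch and F.~Ringer, arXiv:1708.04641; arXiv:1801.07284.

\bibitem{NGL}
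M.~Dasgupta and G.~P.~Salam, Phys.\ Lett.\ B {\bf 512}, 323 (2001).

\bibitem{hadron}
P.~Hinderer, F.~Ringer, G.~Sterman and W.~Vogelsang, arXiv:1812.00915.

\bibitem{LLWW}
Z.~L.~Liu, C.~S.~Li, J.~Wang and Y.~Wang, arXiv:1412.1337.

\bibitem{CKSZ}
Y.-T.~Chien, R.~Kelley, M.~D.~Schwartz and H.~X.~Zhu, arXiv:1208.0010.

\bibitem{antiKT}
M.~Cacciari, G.~P.~Salam and G.~Soyez, JHEP {\bf 0804}, 063 (2008).

\bibitem{hard1}
R.~Kelley and M.~D.~Schwartz, Phys.\ Rev.\ D {\bf 83}, 045022 (2011).

\bibitem{hard2}
A.~Broggio, A.~Ferroglia, B.~D.~Pecjak and Z.~Zhang, JHEP {\bf 1412}, 005 (2014).

\bibitem{jetfn}
T.~Becher and M.~Neubert, Phys.\ Lett.\ B {\bf 637}, 251 (2006);
T.~Becher and G.~Bell, Phys.\ Lett.\ B {\bf 695}, 252 (2011).

\bibitem{softR}
M.~Dasgupta, K.~Khelifa-Kerfa, S.~Marzani and M.~Spannowsky, arXiv:1207.1640;
D.~W.~Kolodrubetz {\it et al.}, arXiv:1605.08038;
D.~Bertolini {\it et al.}, arXiv:1704.08262.

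\bibitem{BS}
T.~Becher and M.~D.~Schwartz, JHEP {\bf 1002}, 040 (2010).

\bibitem{dipole}
S.~M.~Aybat, L.~J.~Dixon and G.~Sterman, Phys.\ Rev.\ D {\bf 74}, 074004 (2006);
E.~Gardi and L.~Magnea, JHEP {\bf 0903}, 079 (2009);
T.~Becher and M.~Neubert, JHEP {\bf 0906}, 081 (2009).

\bibitem{ADG}
{\O}.~Almelid, C.~Duhr and E.~Gardi, Phys.\ Rev.\ Lett.\ {\bf 117}, 172002 (2016).

\bibitem{BNX}
T.~Becher, M.~Neubert and B.~D.~Pecjak, JHEP {\bf 0701}, 076 (2007);
T.~Becher, M.~Neubert and G.~Xu, JHEP {\bf 0807}, 030 (2008).

\bibitem{MVV}
S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, Nucl.\ Phys.\ B {\bf 688}, 101 (2004).

\bibitem{master}
N.~Kidonakis, arXiv:2008.09914.

\bibitem{VVM}
J.~A.~M.~Vermaseren, A.~Vogt and S.~Moch, Nucl.\ Phys.\ B {\bf 724}, 3 (2005).

\bibitem{EVWHL}
S.~D.~Ellis, C.~K.~Vermilion, J.~R.~Walsh, A.~Hornig and C.~Lee, JHEP {\bf 1011}, 101 (2010).

\end{thebibliography}
\end{document}
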